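\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\calD}{\mathscr{D}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calK}{\mathscr{K}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calQ}{\mathscr{Q}}
\newcommand{\tF}{\widetilde{\calF}}
\newcommand{\tG}{\widetilde{\calG}}

\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Dend}{Dend}
\DeclareMathOperator{\PreLie}{PreLie}
\DeclareMathOperator{\Su}{Su}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Freeness theorems for operads via colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

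\begin{abstract}
We give a short proof of Dotsenko's theorem on the operad $\calO^2$ of two compatible $\calO$-structures: if $\calO$ has a quadratic Gr\"obner basis whose leading terms are left combs, then so does $\calO^2$, and $\calO^2$ is a free left $\calO$-module. Koszul duality is replaced by taking one coefficient of a polynomial. The same argument shows that $\PreLie$ and $\Lie^2$ are free as nonsymmetric operads, and that $\PreLie$ and $\Dend$ are free modules over $\Lie$ and $\As$ respectively.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of results}
A free algebra or an operad often turns out to be free when a part of its structure is forgotten. This happens for
\begin{itemize}
 \item free dendriform algebras (Loday and Ronco~\cite{LR}) and free algebras with two compatible associative products (Dotsenko~\cite{D1}), viewed as associative algebras;
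 \item free pre-Lie algebras, viewed as Lie algebras (Foissy~\cite{F}, Chapoton~\cite{C});
 \item the operads $\Lie$ (Salvatore and Tauraso~\cite{ST}), $\PreLie$ (Bergeron and Livernet~\cite{BLi}) and $\Lie^2$ (Dotsenko~\cite{D2}), viewed as nonsymmetric operads.
\end{itemize}
In~\cite{D2}, Dotsenko derived all these facts from Gr\"obner bases. The main new result there concerns the operad $\calO^2$, whose algebras carry two $\calO$-structures all of whose linear combinations are again $\calO$-structures.

\begin{theorem}[{\cite[Th.~5]{D2}}]\label{Main}
Let $\calO$ be a symmetric or shuffle operad with finitely many binary generators. Suppose that for some admissible ordering it has a quadratic Gr\"obner basis for which all monomials $\beta(a_1,\alpha(a_2,a_3))$ are normal. Then $\calO^2$ has a quadratic Gr\"obner basis for a suitable admissible ordering, and is free as a left $\calO$-module. If $\calO$ is symmetric, every free $\calO^2$-algebra is a free $\calO$-algebra.
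\end{theorem}

The difficulty lies in the Gr\"obner basis. In~\cite{D2} it is found on the Koszul dual side. One passes from $\calO$ to $\calO^!$ by Hoffbeck's duality for PBW bases~\cite{H}, uses Strohmayer's isomorphisms $(\calO^2)^!\simeq{}^2(\calO^!)\simeq{}^2\Com\otimes\calO^!$ from~\cite{S}, constructs a triangular basis of this operad, converts it to a Gr\"obner basis, and dualizes once more.

Our proof needs only the Diamond Lemma. Replace each generator $\alpha$ by $\alpha_0+t\alpha_1$. The identity which resolves an overlap of two leading terms for $\calO$ becomes a cubic polynomial in~$t$. Exactly four overlaps for $\calO^2$ lie over the given one, and the four coefficients of the polynomial resolve them. No dual operad appears, and no S-polynomial has to be computed. The same argument applies to the splitting of operations, and so gives all the results listed above. The one freeness application from~\cite{D2} that we do not treat concerns the symmetrized pre-Lie product~\cite{BLo}.

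Several ingredients come from earlier work. Our ordering is a variant of the one in~\cite{D2}, where combs with sorted colours index a basis of the dual operad; related coloured trees for $\Lie^2$ appear in~\cite{GW}. Deducing freeness by cutting normal monomials is the method of \cite{ST,D2}, and we include these short arguments in full. The relations of $\calO^2$ are viewed as polarizations by Gao, Guo and Zhang~\cite{GGZ}, who also prove Koszulness for a class of such operads. Closest in spirit is the work of Zhang, Gao and Zhang~\cite{ZGZ}, who show that splitting preserves Gr\"obner bases for the three operads $\As$, $\Lie$ and $\PreLie$. Our contribution is the general transfer argument of Section~\ref{Colourings}.

\subsection{Outline of the paper}
Section~\ref{Groebner} fixes notation and states the Diamond Lemma. Theorem~\ref{Main} is proved in Sections~\ref{Colourings} and~\ref{Module}. The remaining sections contain further applications: the pairs $(\Lie,\PreLie)$ and $(\As,\Dend)$ in Section~\ref{Splitting}, and freeness as a nonsymmetric operad in Section~\ref{NonSym}.

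\section{Shuffle operads and Gr\"obner bases}\label{Groebner}

The ground field has characteristic zero. The material of this section is standard, see \cite{DK,BD}.

\subsection{Tree monomials}
Let $\calF$ be the free shuffle operad on a finite set $X$ of binary operations. It has a basis of \emph{tree monomials}. These are planar binary rooted trees with vertices labelled by~$X$ and leaves labelled by $1,\ldots,n$, such that the least leaf above any vertex lies above its left input. The tree without vertices is the unit. A \emph{left comb} is a tree monomial whose vertices all lie on the path from the root to the leaf~$1$. By an \emph{edge} we always mean an edge between two vertices; the one closer to the root is the \emph{parent}, and the other one is the \emph{child}.

A connected set of vertices of a tree monomial defines a \emph{divisor}, whose inputs are numbered in the order of the least leaves above them. In particular, each edge defines a quadratic divisor. A divisor of a factor is unchanged by shuffle composition.

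Forgetting the symmetric group actions turns the composition $\circ$ of symmetric collections into the shuffle composition $\circ_{sh}$. It also turns a presentation of a symmetric operad into a presentation of a shuffle operad with the same spaces of generators and relations.

\subsection{The Diamond Lemma}
A total ordering of the tree monomials of each arity is \emph{admissible} if shuffle compositions are strictly increasing in each factor. Given such an ordering and a set $\calG\subset\calF$, a tree monomial is \emph{normal} if none of its divisors is the leading term of an element of~$\calG$. Modulo the ideal $(\calG)$, every other monomial is a combination of smaller normal ones. The set $\calG$ is a \emph{Gr\"obner basis} precisely when the normal monomials form a basis of $\calF/(\calG)$.

Let $\calG$ consist of monic quadratic elements with distinct leading terms. Any quadratic Gr\"obner basis takes this form after rescaling and discarding redundant elements.

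\begin{definition}
An edge $e$ of a tree monomial $T$ is \emph{reducible} if its divisor is the leading term of some $g\in\calG$. In that case $r(T,e)\in\calF$ is the result of replacing this divisor by~$g$. We write $I_{<T}$ for the span of all elements $r(S,d)$ with $S<T$.
\end{definition}

Two different quadratic divisors overlap in at most one vertex, so the Diamond Lemma reads as follows.

\begin{proposition}[\cite{DK}]\label{Diamond}
The set $\calG$ is a Gr\"obner basis if and only if
\[
r(T,e)-r(T,e')\in I_{<T}
\]
for every tree monomial $T$ with three vertices whose two edges $e,e'$ are reducible.
\end{proposition}

\section{Colourings of relations}\label{Colourings}

Let $\calO=\calF/(\calG)$, where $\calG$ is a quadratic Gr\"obner basis whose leading terms are left combs. This is exactly the hypothesis of Theorem~\ref{Main}.

Denote by $\tF$ the free shuffle operad on the symbols $\alpha_0,\alpha_1$, where $\alpha\in X$. Its tree monomials are \emph{colourings} of the tree monomials of $\calF$: every vertex receives the colour $0$ or~$1$.

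\begin{definition}
The \emph{weight} of a colouring is the sum of its colours. For a tree monomial $T$ of $\calF$, let $T^{(k)}$ be the sum of its colourings of weight~$k$. Extend this to a linear map $f\mapsto f^{(k)}$ from $\calF$ to~$\tF$, and let $\tG$ be the set of all nonzero $g^{(j)}$ with $g\in\calG$.
\end{definition}

Thus $f^{(k)}$ is the coefficient of $t^k$ after the substitution $\alpha\mapsto\alpha_0+t\alpha_1$. The elements $g^{(0)}$ and $g^{(2)}$ are the relations of two copies of $\calO$, and the $g^{(1)}$ are the linear compatibility relations. So $\calO^2=\tF/(\tG)$ by definition.

The \emph{word} of a colouring lists its colours recursively in the order: left subtree, right subtree, root. To compare two monomials of $\tF$, compare the underlying monomials of $\calF$, and if they coincide, compare the words lexicographically, with $1>0$. This ordering is admissible. Indeed, increasing the underlying monomial of a factor increases that of the composition, while recolouring a factor changes only its own word, which occupies fixed positions, in the same order, in the word of the composition.

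We shall use just two properties of the weight.
\begin{itemize}
\item[(A)] If a coloured quadratic divisor is replaced by any coloured quadratic monomial of the same weight, the weight of the whole monomial does not change.
\item[(B)] In arity $n$ the weight takes $n$ values. On a left comb all of them occur, and the largest colourings of these $n$ weights are those with the words $1\cdots10\cdots0$.
\end{itemize}
Both are evident. Note that the word of a left comb is read towards the root.

By (B), the three elements $g^{(j)}$ are monic, and their leading terms are the colourings $00$, $10$ and $11$ of the leading term of~$g$. Hence the notation of Section~\ref{Groebner} applies to $\tG$, and we have the following rule.
\begin{itemize}
\item[($*$)] \emph{An edge of a coloured monomial is reducible if and only if it is reducible in the underlying monomial and the colour of the child is at least that of the parent.}
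\end{itemize}

\begin{lemma}\label{Key}
Let $e$ be a reducible edge of a tree monomial $S$ of $\calF$. Then
\[
r(S,e)^{(k)}=\sum_N r(N,e),
\]
where $N$ runs over the colourings of $S$ of weight $k$ in which $e$ is reducible.
\end{lemma}

\begin{proof}
Let $g\in\calG$ be the element inserted at~$e$. A colouring of a term of $r(S,e)$ consists of a colouring $c$ of the vertices outside $e$ and a colouring of a term of $g$, of some weight~$j$. Group all these coloured terms according to the pair $(c,j)$. Each group adds up to $r(N,e)$, where $N$ is coloured by $c$ outside $e$ and has the leading term of $g^{(j)}$ at~$e$. Every colouring $N$ of $S$ in which $e$ is reducible arises exactly once, and by~(A) all the terms of its group have the same weight as~$N$.
\end{proof}

\begin{theorem}\label{Transfer}
The set $\tG$ is a Gr\"obner basis.
\end{theorem}

\begin{proof}
Let $M$ be a coloured monomial with three vertices whose edges $e,e'$ are reducible. Let $T$ be its underlying monomial and $k$ its weight. By~($*$), both edges are reducible in~$T$. So each of them leads to a left child, and $T$ is a left comb. By~($*$) again, the word of $M$ is weakly decreasing. Therefore, by~(B), $M$ is the largest colouring of $T$ of weight~$k$, and Lemma~\ref{Key} gives
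\[
r(M,e)-r(M,e')\equiv\bigl(r(T,e)-r(T,e')\bigr)^{(k)}\pmod{I_{<M}}.
\]
Since $\calG$ is a Gr\"obner basis, $r(T,e)-r(T,e')$ is a combination of elements $r(S,d)$ with $S<T$. Every colouring of such an $S$ is smaller than $M$, so $r(S,d)^{(k)}\in I_{<M}$ by Lemma~\ref{Key}. Thus $r(M,e)-r(M,e')\in I_{<M}$, and Proposition~\ref{Diamond} applies.
\end{proof}

\section{Freeness as a module}\label{Module}

\begin{proof}[Proof of Theorem~\ref{Main}]
Theorem~\ref{Transfer} provides the quadratic Gr\"obner basis of $\calQ=\calO^2$. The two colours play the same role in the relations, so we may let $\calO$ act through $\alpha\mapsto\alpha_1$.

\emph{Shuffle modules.} Let $\calK$ be spanned by the unit and the normal monomials whose root has colour~$0$. Every coloured monomial is uniquely a shuffle composition
\[
U(K_1,\ldots,K_m),
\]
where $U$ (possibly the unit) has only vertices of colour $1$, and each $K_i$ is the unit or has a root of colour~$0$. By~($*$), the edges joining $U$ to the $K_i$ are never reducible. So the composition is normal if and only if all the $K_i$ are normal and the underlying monomial of $U$ is normal for~$\calG$. Thus the map $\calO\circ_{sh}\calK\to\calQ$ takes a basis bijectively to a basis.

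\emph{Symmetric modules.} Suppose that $\calO$ is symmetric. Let $\calD\subset\calQ$ be the symmetric subcollection spanned by the compositions $\mu(x,y)$ with $\mu\in\calO(2)$ and $x,y\in\calQ$. Shuffle compositions suffice to span it, so $\calQ(n)=\calD(n)\oplus\calK(n)$ by the previous step. Choose an $S_n$-invariant complement $\calK'(n)$ to $\calD(n)$. The map $\calO\circ\calK'\to\calQ$ is surjective by induction on arity. Since $\dim\calK'(n)=\dim\calK(n)$ for all $n$, we have
\[
\dim(\calO\circ\calK')(n)=\dim(\calO\circ_{sh}\calK)(n)=\dim\calQ(n),
\]
and the map is an isomorphism. Evaluating on a vector space $V$, we see that the free algebra $\calQ(V)$ is the free $\calO$-algebra on $\calK'(V)$.
\end{proof}

\section{Splitting of operations}\label{Splitting}

There is a second weight with the properties (A) and~(B). Walk up from the root, turning left at the vertices of colour $0$ and right at those of colour~$1$, and let the weight be the label of the leaf reached. Property~(A) holds because the walk either misses a divisor or leaves it through the input numbered by its weight. Property~(B) holds because on a left comb this weight records exactly the position of the last $1$ in the word, or the absence of ones.

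For this weight, $\tF/(\tG)$ is the successor $\Su(\calO)$ of Bai, Bellier, Guo and Ni~\cite{BBGN}. The substitution $\alpha\mapsto\alpha_0+\alpha_1$ sends $g$ to $\sum_jg^{(j)}$, and so defines a morphism $\calO\to\Su(\calO)$.

\begin{proposition}\label{Succ}
For $\calO$ as in Section~\ref{Colourings}, the relations $\tG$ of $\Su(\calO)$ form a Gr\"obner basis obeying the rule~$(*)$, and $\Su(\calO)$ is a free left shuffle $\calO$-module.
\end{proposition}

\begin{proof}
Only (A) and (B) were used to prove ($*$) and Theorem~\ref{Transfer}. Define $\calK$ as in Section~\ref{Module}. The map $\calO\circ_{sh}\calK\to\Su(\calO)$ now sends a basis element to the corresponding normal monomial $U(K_1,\ldots,K_m)$ plus the monomials obtained by changing some colours in $U$ from $1$ to~$0$. These are smaller, so the map is unitriangular with respect to the normal monomials.
\end{proof}

The existence of a quadratic Gr\"obner basis for $\Su(\calO)$ is also a case of a statement on Manin products in \cite[\S5]{D2}. For our examples we need one well known Gr\"obner basis.

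\begin{lemma}\label{Jacobi}
For a suitable admissible ordering, the element
\[
J=[[a_1,a_3],a_2]-[[a_1,a_2],a_3]+[a_1,[a_2,a_3]]
\]
is a Gr\"obner basis for $\Lie$, with the leading term $[[a_1,a_3],a_2]$.
\end{lemma}

\begin{proof}
Read the leaves from left to right, and compare lexicographically first the sequences of their labels, then the sequences of their depths. A shuffle composition replaces the leaf $i$ by a block of leaves. Their labels are changed monotonically, their depths are shifted by the depth of~$i$, and the first label of the block increases with~$i$. Hence the ordering is admissible. The leading term of $J$ is as stated.

A monomial $[\ldots[[a_1,T_1],T_2],\ldots,T_m]$ is normal exactly when all the $T_i$ are normal and their least leaves increase with~$i$. Recursively, normal monomials of arity $n$ therefore correspond to nonplanar trees on $\{1,\ldots,n\}$, rooted at $1$, in which each vertex is greater than its parent. There are $(n-1)!=\dim\Lie(n)$ of these, so the normal monomials, which span $\Lie(n)$, form a basis.
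\end{proof}

\begin{corollary}[\cite{F,C,LR}]\label{Examples}
The symmetric operad $\PreLie$ is a free left $\Lie$-module, and the nonsymmetric operad $\Dend$ is a free left $\As$-module.
\end{corollary}

\begin{proof}
The pre-Lie identity $P(a,b,c)=(ab)c-(ac)b-a(bc-cb)$ is skew in $b$ and~$c$. Put $[a_1,a_2]_0=a_1a_2$ and $[a_1,a_2]_1=-a_2a_1$. Then
\[
J^{(1)}=-P(a_1,a_2,a_3),\quad J^{(2)}=P(a_2,a_1,a_3),\quad J^{(3)}=-P(a_3,a_1,a_2).
\]
So $\Su(\Lie)=\PreLie$, with $\Lie$ acting by the commutator. Proposition~\ref{Succ} gives freeness as a shuffle module, and the second step in Section~\ref{Module}, with $\calQ=\PreLie$, gives freeness as a symmetric module.

The Diamond Lemma also holds for nonsymmetric operads~\cite{BD}, and so does Proposition~\ref{Succ}, with the same proof. Order planar trees by the depths of their leaves, as above. The relation $(ab)c-a(bc)$ is a Gr\"obner basis, since both reductions of $((ab)c)d$ end at $a(b(cd))$. Write $\prec$ and $\succ$ for the products of colours $0$ and $1$, and $\star$ for their sum. The relations of $\Su(\As)$ are then the dendriform axioms
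\begin{gather*}
(a\prec b)\prec c=a\prec(b\star c),\qquad (a\succ b)\prec c=a\succ(b\prec c),\\
(a\star b)\succ c=a\succ(b\succ c),
\end{gather*}
and the second claim follows.
\end{proof}

\section{Freeness as a nonsymmetric operad}\label{NonSym}

\begin{theorem}[\cite{ST,BLi,D2}]\label{NS}
Each of $\Lie$, $\PreLie$ and $\Lie^2$ is a free nonsymmetric operad.
\end{theorem}

\begin{proof}
By Lemma~\ref{Jacobi}, Proposition~\ref{Succ} and Theorem~\ref{Transfer}, each of these operads has a Gr\"obner basis whose leading terms have the form $\beta(\alpha(a_1,a_3),a_2)$.

Call an edge a \emph{cut} if the labels of the leaves above it form an interval, and call a monomial other than the unit \emph{prime} if it has no cuts. The cuts of a nonsymmetric composition are the cuts of the factors together with the grafting edges. Hence every monomial has a unique nonsymmetric factorization into primes, obtained by severing all its cuts.

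A reducible edge is never a cut: the least leaf above the second input of its divisor is not above the edge, but its label lies between the labels of two leaves that are. So a monomial is normal if and only if its prime factors are, and the normal prime monomials generate the operad freely.
\end{proof}

\begin{remark}
By ($*$), the leading terms for $\calO^2$ and $\Su(\calO)$ have the same shapes as those for~$\calO$. Both constructions can therefore be iterated, in any order. For instance, all the operads $\Su^n(\Lie)$ have quadratic Gr\"obner bases and, by the proof of Theorem~\ref{NS}, are free as nonsymmetric operads. Gr\"obner bases for $n=1,2$ are constructed in~\cite{ZGZ}.
\end{remark}

\end{document}
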